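\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,esint}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\pical}{\mathcal{P}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nrm}[1]{\|#1\|_{L^\infty}}
\DeclareMathOperator{\argmin}{argmin}

\begin{document}
\title[The Keller-Segel JKO scheme up to the blow-up time]{$L^\infty$ estimates up to the blow-up time for the JKO scheme in parabolic-elliptic Keller-Segel systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the JKO scheme for a parabolic-elliptic Keller-Segel system with general diffusion, for any mass and in any dimension. Carrillo and Santambrogio proved that, on a convex domain, it stays bounded until the time at which the equation without diffusion explodes. We prove that it stays bounded, and converges, until the true blow-up time of the solution, and that its $L^\infty$ norm converges to that of the solution. The domain is only assumed to be Lipschitz and the minimizers can be chosen arbitrarily. We also identify the optimal one-step estimate valid for all diffusions, remove the artificial density constraint up to and including the critical mass, and obtain below the critical mass a bound which is uniform in time and in the time step.
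\end{abstract}
\maketitle

\section{Introduction}

This paper is about the time discretization of the Keller-Segel system
\begin{equation}\label{syst}
\begin{cases}
\partial_t\rho+\chi\nabla\cdot(\rho\nabla u)=\Delta\Psi(\rho)&\text{in }(0,T)\times\Omega,\\
-\Delta u=\rho&\text{in }(0,T)\times\Omega,\\
u=0,\quad(\chi\rho\nabla u-\nabla\Psi(\rho))\cdot\nn=0&\text{on }(0,T)\times\partial\Omega,\\
\rho(0,\cdot)=\rho_0&\text{in }\Omega.
\end{cases}
\end{equation}
Here $\rho$ is the density of a population of cells and $u$ is the concentration of an attractant that they emit \cite{KS,JL}. The set $\Omega\subset\R^d$ is open, bounded, connected and Lipschitz. The diffusion is given by $\Psi(s)=sf'(s)-f(s)$, with $f:[0,\infty)\to\R$ convex and continuous. We normalize $\rho_0$ to lie in the set $\pical(\Omega)$ of probability densities, so that $\chi>0$ plays the role of the mass.

Solutions of \eqref{syst} are curves of steepest descent, for the Wasserstein distance $W_2$, of
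$$
J(\rho)=\int_\Omega f(\rho)-\frac\chi2\int_\Omega\rho u,\qquad -\Delta u=\rho,\quad u\in H^1_0(\Omega).
$$
The scheme of Jordan, Kinderlehrer and Otto \cite{JKO} approximates them by
\begin{equation}\label{jko}
\rho_{k+1}\in\argmin\left\{J(\rho)+\frac{W_2^2(\rho,\rho_k)}{2\tau}\;:\;\rho\in\pical(\Omega),\ \rho\le M\right\}.
\end{equation}
The original scheme has $M=\infty$, and only makes sense if $J$ is bounded from below. For $d=2$ and $f(s)=s\log s$ this means $\chi\le8\pi$. In the plane, convergence for $\chi<8\pi$ is proved in \cite{BlaCalCar}. For $\chi=8\pi$ even the existence of minimizers is delicate, and \cite{BlaCarCar} works with a regularized energy.

To treat all values of $\chi$, Carrillo and Santambrogio \cite{CS} take $M=1/(\chi\tau)$. Their main theorem says that, if $\Omega$ is convex, $\lambda>1$ and $\tau\nrm{\rho_k}$ is small, then at least one minimizer satisfies
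\begin{equation}\label{old}
\nrm{\rho_{k+1}}^{-1}\ge\nrm{\rho_k}^{-1}-\lambda\tau\chi .
\end{equation}
(The factor $2\tau$ in \eqref{jko} is the one that matches their optimality conditions.) This controls the scheme until the time $(\chi\nrm{\rho_0})^{-1}$. That time takes no account of the diffusion: it is finite when the solution is global, and it is made arbitrarily short by a thin spike that the equation would flatten at once.

Later works go further in time in regimes where blow-up is excluded beforehand. Di Marino and Santambrogio \cite{DMS} control the growth in time of the $L^p$ and $L^\infty$ norms of the iterates for linear diffusion, $d=2$ and $\chi<8\pi$. Elbar \cite{Elbar} treats linear diffusion in any dimension, for a penalized scheme, when $\|\rho_0\|_{L^{d/2}}$ is small in terms of the final time. Both papers assume $\Omega$ convex. On $\R^d$, Lisini and Mainini \cite{LM} use the scheme to obtain $L^\infty$ bounds and smoothing rates for its limit, for power diffusions in the subcritical range. Related bounds for the equation itself are in \cite{EFS}. To our knowledge, for general data and diffusion nothing was known about the scheme after the time $(\chi\nrm{\rho_0})^{-1}$.

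We show that the scheme stays bounded for as long as the solution does. Assume only that $f$ is $C^2$ with $f''>0$ on $(0,\infty)$, as in the existence theorem of \cite{CS}. Our main result, Theorem \ref{conv}, states that the discrete solutions $\rho^\tau$ converge to a solution $\rho$ on its whole interval of boundedness $[0,T^*)$, with
$$
\lim_{\tau\to0}\ \sup_{t\le T}\nrm{\rho^\tau_t}=\sup_{t\le T}\nrm{\rho_t}\qquad\text{for every }T<T^*.
$$
Neither the interval nor the bound can be improved. On smooth domains the whole family converges. On Lipschitz domains, where we do not prove uniqueness, the statement holds along subsequences.

Two one-step estimates lead to this result. Theorem \ref{one} extends \eqref{old} to every minimizer, every convex $f$ and non-convex domains, in a form which is optimal; in particular \eqref{old} is false with $\lambda=1$ when $d\ge2$. Theorem \ref{spike} takes the diffusion into account and shows that thin spikes decay along the scheme. As a further application, Theorem \ref{free} removes the constraint $\rho\le M$. For linear and porous medium diffusions in dimension $d\ge2$ it does so whenever $J$ is bounded from below, critical mass included. In the subcritical range it bounds all the iterates uniformly in $k$ and $\tau$.

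The proofs use neither the regularity theory of the Monge-Amp\`ere equation nor displacement convexity, which is why $\Omega$ need not be convex. Several of the ingredients are borrowed. Exchanging mass between level sets is a known way to prove maximum principles for JKO steps, going back to Otto, see \cite{Agueh}; for comparison principles on non-convex domains, see \cite{JKT}. We combine it with the contact sets of the Alexandrov-Bakelman-Pucci method \cite[Chapter 9]{GT}, and we bound a Jacobian by the arithmetic-geometric inequality, as in \cite{CS}. Theorem \ref{spike} is inspired by the comparison of mass concentrations, which is known for the equation in continuous time \cite{DN,KY}.

\section{$L^\infty$-estimates for one step}\label{sec2}

Given $\tau>0$, $g\in\pical(\Omega)$ and $M\ge1/|\Omega|$, one step of the scheme is the problem
\begin{equation}\label{min}
\min\left\{J(\rho)+\frac{W_2^2(\rho,g)}{2\tau}\;:\;\rho\in\pical(\Omega),\ \rho\le M\right\}.
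\end{equation}
For $M<\infty$ a solution exists. Indeed, the admissible set is weakly compact in $L^2$, the interaction energy is weakly continuous on it, and the other terms are lower semicontinuous. The case $M=\infty$ will appear at the end of Section \ref{sec3}.

For a solution $\rho$, we call $\T$ the optimal transport map from $\rho$ to $g$. We extend $u$ by zero outside $\Omega$ and set
$$
h_y(x)=\frac{|x-y|^2}{2\tau}-\chi u(x),\qquad \Theta(s)=\Big(1+\frac{\tau\chi s}{d}\Big)^d\le e^{\tau\chi s}.
$$
Level sets of $\rho$ are always subsets of $\Omega$. The non-increasing rearrangement of $\rho$ on $(0,\infty)$ is denoted by $\rho^*$, and
$$
Q_\rho(v)=\int_0^v\rho^*=\sup_{|E|\le v}\int_E\rho .
$$
The function $Q_\rho$ is concave and non-decreasing. When the diffusion matters we will assume
\begin{equation}\label{F}
f\in C^2((0,\infty)),\qquad f''>0 .
\end{equation}

We start with an optimality condition which requires no regularity, not even boundedness of $\rho$. Here $f'_\pm$ are the one-sided derivatives of $f$.

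\begin{lemma}\label{exch}
Let $\rho$ solve \eqref{min}. For a.e.\ $(x,x')\in\Omega^2$ such that $\rho(x')<\rho(x)$ we have
$$
0\le f'_-(\rho(x))-f'_+(\rho(x'))\le h_{\T(x)}(x')-h_{\T(x)}(x).
$$
\end{lemma}

\begin{proof}
The first inequality is the convexity of $f$. Fix a rational $q\in(0,M)$, an integer $n>q$, and sets of positive measure $D\subset\{q<\rho\le n\}$ and $D'\subset\{\rho<q\}$. For small $\ve>0$ the density $\rho_\ve=\rho-\ve\one_D/|D|+\ve\one_{D'}/|D'|$ is admissible. Send the added mass to $\T_\#(\ve\one_D/|D|)$ by the product coupling, and move the rest by $\T$. This gives
$$
W_2^2(\rho_\ve,g)\le W_2^2(\rho,g)+\ve\fint_D\fint_{D'}\big(|x'-\T(x)|^2-|x-\T(x)|^2\big)\,\dd x'\dd x .
$$
The interaction energy changes by $-\ve\chi(\fint_{D'}u-\fint_Du)+O(\ve^2)$. We divide by $\ve$ and let $\ve\to0$, with monotone convergence for the difference quotients of $f$, and obtain
$$
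\fint_D\fint_{D'}\Big(f'_+(\rho(x'))-f'_-(\rho(x))+h_{\T(x)}(x')-h_{\T(x)}(x)\Big)\,\dd x'\dd x\ge0 .
$$
The positive part of the integrand is integrable, so this inequality shows that the integrand is integrable. As $D$ and $D'$ are arbitrary, it is non-negative a.e.\ on $\{q<\rho\le n\}\times\{\rho<q\}$. It remains to take the union over $q$ and $n$.
\end{proof}

A particle which starts at $y=\T(x)$ is placed by the scheme at $x$. If it only felt the potential $u$, it would go to a minimum point of $h_y$. The next lemma compares these two destinations.

\begin{lemma}\label{contact}
Let $\rho$ be a bounded solution of \eqref{min}. There is a map $Z$, defined a.e.\ on $\{\rho>0\}$ and with values in $\Omega$, with the following properties.
\begin{enumerate}
\item[(i)] $\rho(Z(x))\ge\rho(x)$.
\item[(ii)] If $E\subset\{\rho>0\}$ and $E'\subset\Omega$ are measurable, and $Z(x)\in E'$ for a.e.\ $x\in E$, then
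$$\int_E\rho\le Q_g\Big(\int_{E'}\Theta(\rho)\Big).$$
\item[(iii)] If \eqref{F} holds, $0<b<a<\rho(x)$ and $r>0$, then
$$
\frac{|B_r(Z(x))\cap\{\rho\le b\}|}{|B_r|}\le\frac{r^2\max\{\tau^{-1},\chi\nrm\rho\}}{2(f'(a)-f'(b))}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The function $u$ is non-negative, belongs to $W^{2,p}_{loc}(\Omega)$ for all $p<\infty$, and is continuous on $\R^d$ because $\Omega$ is Lipschitz. The map $S(z)=z-\tau\chi\nabla u(z)$ is in $W^{1,p}_{loc}(\Omega)$ with $p>d$. Such a map is differentiable a.e., sends null sets to null sets, and satisfies $|S(D)|\le\int_D|\det DS|$ for every measurable $D\subset\Omega$, see \cite{MM}.

Let $y\in\Omega$. The function $h_y$ is continuous and coercive on $\R^d$, and $h_y(y)\le0<h_y(x)$ for $x\notin\Omega$. Hence its minimum points $z$ lie in $\Omega$, and they satisfy $S(z)=y$. The minimum point is unique for a.e.\ $y$, since $-z/\tau$ is a supergradient of the concave function $y\mapsto\min h_y-|y|^2/(2\tau)$. For a.e.\ $y$ it is also a Lebesgue point of $\rho$, since $S$ preserves null sets. As $\T_\#\rho=g$ is absolutely continuous, these properties hold at $y=\T(x)$ for a.e.\ $x\in\{\rho>0\}$. We define $Z(x)$ as the minimum point of $h_{\T(x)}$, keeping only those $x$ for which Lemma \ref{exch} holds for a.e.\ $x'$.

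(i) If $Z(x)\ne x$, then $h_{\T(x)}(x')<h_{\T(x)}(x)$ for all $x'$ near $Z(x)$. Lemma \ref{exch} gives $\rho\ge\rho(x)$ a.e.\ near the Lebesgue point $Z(x)$.

(ii) Let $\Gamma$ be the relatively closed set of the points $z\in\Omega$ which minimize $h_{S(z)}$. At a.e.\ $z\in\Gamma$ the matrix $DS(z)=\tau D^2h_{S(z)}(z)$ is symmetric and non-negative, with trace $d+\tau\chi\rho(z)$. Thus $0\le\det DS\le\Theta(\rho)$ a.e.\ on $\Gamma$. Since $\T=S\circ Z$,
$$
\int_E\rho\le\int_{S(E'\cap\Gamma)}g\le Q_g\big(|S(E'\cap\Gamma)|\big)\le Q_g\Big(\int_{E'}\Theta(\rho)\Big).
$$

(iii) Test the equation of $u$ with $\zeta\min\{u/\ve,1\}$, where $0\le\zeta\in C_c^\infty(\R^d)$, and let $\ve\to0$. This shows that $-\Delta u\le\rho\one_\Omega$ in the sense of distributions on all of $\R^d$. So $\Delta h_y\le\kappa:=d/\tau+\chi\nrm\rho$ on $\R^d$. For $y=\T(x)$ and $z=Z(x)$, the mean value inequality gives
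\begin{equation}\label{mean}
\frac1{|B_r|}\int_{B_r(z)\cap\Omega}(h_y-\min h_y)\le\frac{\kappa r^2}{2(d+2)}\le\frac{r^2}2\max\{\tau^{-1},\chi\nrm\rho\}.
\end{equation}
By Lemma \ref{exch}, the integrand is at least $f'(a)-f'(b)$ a.e.\ on $\{\rho\le b\}$.
\end{proof}

Our first estimate holds for every convex $f$.

\begin{theorem}\label{one}
Let $g\in\pical(\Omega)\cap L^\infty$. Every bounded solution $\rho$ of \eqref{min} satisfies
\begin{equation}\label{conc}
Q_\rho(v)\le Q_g\Big(\int_0^v\Theta(\rho^*)\Big)\le\Theta(\nrm\rho)\,Q_g(v)\qquad\text{for all }v>0,
\end{equation}
and
\begin{equation}\label{sharp}
\nrm\rho\le\nrm g\Big(1+\frac{\tau\chi\nrm\rho}d\Big)^d .
\end{equation}
If $\tau\chi\nrm\rho\le1$, in particular if $M=1/(\chi\tau)$, then
\begin{equation}\label{inv}
\nrm\rho\le e\nrm g\qquad\text{and}\qquad\nrm\rho^{-1}\ge\nrm g^{-1}-\tau\chi\big(1+\tau\chi\nrm\rho\big).
\end{equation}
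\end{theorem}

\begin{proof}
Let $E$ be one of the sets $\{\rho>s\}$ with $s\ge0$, or $\{\rho\ge s\}$ with $s>0$. By Lemma \ref{contact}(i) we can take $E'=E$ in (ii), which proves the first inequality of \eqref{conc} for $v=|E|$. Between $|\{\rho>s\}|$ and $|\{\rho\ge s\}|$, its left side is affine in $v$ and its right side is concave. After $|\{\rho>0\}|$, the left side is constant and the right side is non-decreasing. The inequality thus holds for all $v$. The second one follows from the concavity of $Q_g$. Dividing by $v$ and letting $v\to0$ gives \eqref{sharp}. Finally, for $X=\tau\chi\nrm\rho\le1$ we have $\Theta(\nrm\rho)\le e^X\le\min\{e,1+X+X^2\}$, which gives \eqref{inv}.
\end{proof}

In particular \eqref{old} holds as soon as $e\tau\chi\nrm{\rho_k}\le\lambda-1$. For convex $\Omega$ and regular data, \eqref{sharp} is an intermediate step in the proof of \cite{CS}. We now check that it cannot be improved.

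\begin{remark}
Let $\Omega$ be a ball centered at $0$, $f=0$ and $M=1/(\chi\tau)$. Let $\bar\rho=A\one_{B_r}\in\pical(\Omega)$ with $2\tau\chi A<1$, put $q=1+\tau\chi A/d$, and suppose $B_{qr}\subset\Omega$. Take $g=Aq^{-d}\one_{B_{qr}}$. We claim that $\bar\rho$ is the only solution of \eqref{min}, so that \eqref{sharp} is an equality.

Since $s/\Theta(s)$ is increasing on $[0,M]$, \eqref{sharp} shows that any solution satisfies $\rho\le A$. The potential $\bar u$ of $\bar\rho$ is explicit: $\nabla\bar u=-Ax/d$ in $B_r$, and $D^2\bar u\le AI$ in $\Omega$. For $y\in B_{qr}$, the function $|x-y|^2/(2\tau)-\chi\bar u(x)$ is therefore $(\tau^{-1}-\chi A)$-convex on $\Omega$ and minimal at $y/q$. Expanding the interaction energy around $\bar\rho$, we see that the cost of $\rho$ in \eqref{min} exceeds that of $\bar\rho$ by at least
$$
\frac{\tau^{-1}-\chi A}2\int\Big|x-\frac{\T(x)}q\Big|^2\rho-\frac\chi2\int|\nabla(u-\bar u)|^2\ \ge\ \frac{\tau^{-1}-2\chi A}2\,W_2^2(\rho,\bar\rho).
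$$
We used $(\T/q)_\#\rho=\bar\rho$ and Loeper's inequality $\|\nabla(u-\bar u)\|^2_{L^2}\le A\,W_2^2(\rho,\bar\rho)$, see \cite{Loeper}. Hence $\rho=\bar\rho$.

For $d\ge2$ we have $\nrm g^{-1}=\Theta(A)/A>A^{-1}+\tau\chi$, so \eqref{old} fails with $\lambda=1$. It also fails for $f(s)=\ve s\log s$ with $\ve$ small, because the corresponding minimizers converge weakly to $\bar\rho$ as $\ve\to0$.
\end{remark}

To go further we must use the diffusion. We introduce the largest average of $\rho$ on sets of measure $R^d$,
$$
P_\rho(R)=R^{-d}Q_\rho(R^d),\qquad P_\rho(0)=\nrm\rho,
$$
which is continuous and non-increasing in $R$. For $R>0$ it depends continuously on $\rho\in L^1$. Given a height $\delta>0$ and a length $L>0$, we replace the $L^\infty$ norm by
$$
N(\rho)=\max_{0\le R\le2L}\Big\{P_\rho(R)+\delta\frac RL\Big\},\qquad\text{so that}\qquad\nrm\rho\le N(\rho)\le\nrm\rho+2\delta .
$$
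The next theorem says that $N$ decreases at each step, despite the attraction, unless it is already close to $P_\rho(L)$.

\begin{theorem}\label{spike}
There is $c_1\in(0,1)$, depending only on $\Omega$, with the following property. Assume \eqref{F}, let $0<\delta<A$ and $0<L\le c_1$, put $\nu=\min_{[\delta,A]}f''$, and let $\sigma$ satisfy
\begin{equation}\label{sigma}
\tau\chi A\le\sigma\le c_1\min\Big\{1,\frac{\tau\nu\delta}{L^2}\Big\}.
\end{equation}
If $g$ is bounded and $\rho$ is a solution of \eqref{min} with $\nrm\rho\le A$, then
$$
N(\rho)\le\max\big\{N(g)-\sigma\delta,\ P_\rho(L)+4\delta\big\}.
$$
\end{theorem}

We need a version of the relative isoperimetric inequality at a finite scale $r$. Its proof is given after that of the theorem.

\begin{lemma}\label{erosion}
There is $\gamma\in(0,1)$, depending only on $\Omega$, with the following property. If $F\subset\Omega$ is measurable, $|F|^{1/d}\le\gamma$ and $0<r\le1$, then the set
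$$
F'=\big\{z\in F\;:\;|B_r(z)\cap(\Omega\setminus F)|\le\gamma|B_r|\big\}
$$
satisfies $|F'|^{1/d}\le(|F|^{1/d}-\gamma r)_+$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{spike}]
Take $c_1=\gamma^3/(9d)$ and write $P=P_\rho$. Suppose that $N(\rho)>P(L)+4\delta$, and let $R$ realize the maximum defining $N(\rho)$. Since $P$ is non-increasing, we have $R<L$, and then $P(R)>3\delta$. Set
$$
R_1=R+\sigma L<2L,\qquad b=P(R)-\frac{\delta R_1}{dL},\qquad a=b+\frac{\sigma\delta}{2d},\qquad a_0=b+\frac{\sigma\delta}d=P(R)-\frac{\delta R}{dL}.
$$
Then $\delta<b<a<a_0\le\nrm\rho$. We claim that $E=\{\rho>a\}$ and $F=\{\rho>b\}$ satisfy
\begin{equation}\label{sizes}
|E|>0,\qquad|E|\ge R^d,\qquad|F|\le R_1^d .
\end{equation}
The first inequality is clear. For $0<R'<R$, maximality gives $P(R')\le P(R)+\delta(R-R')/L$. Hence the average of $\rho^*$ on $(R'^d,R^d)$ is
$$
\frac{R^dP(R)-R'^dP(R')}{R^d-R'^d}\ge P(R)-\frac\delta L\,\frac{R'^d(R-R')}{R^d-R'^d}\ge P(R)-\frac{\delta R'}{dL}\ge a_0 .
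$$
As $\rho^*$ is non-increasing, $\rho^*\ge a_0$ on $(0,R^d)$, and $|E|\ge R^d$. In the same way $P(R_1)\le P(R)-\sigma\delta$, so the average of $\rho^*$ on $(R^d,R_1^d)$ is at most
$$
P(R)-\sigma\delta\frac{R_1^d}{R_1^d-R^d}\le P(R)-\frac{\delta R_1}{dL}=b .
$$
Thus $\rho^*\le b$ after $R_1^d$, and \eqref{sizes} is proved.

Now choose $r=3\sigma L/\gamma$. We have $r\le1$ and $|F|^{1/d}\le2L\le\gamma$, so Lemma \ref{erosion} applies to $F$. For a.e.\ $x\in E$, Lemma \ref{contact}(i) gives $Z(x)\in F$. Moreover $\tau\chi A\le1$ and $f'(a)-f'(b)\ge\nu\sigma\delta/(2d)$, so Lemma \ref{contact}(iii) and \eqref{sigma} give
$$
\frac{|B_r(Z(x))\cap(\Omega\setminus F)|}{|B_r|}\le\frac{d\,r^2}{\tau\nu\sigma\delta}=\frac{9d}{\gamma^2}\,\frac{\sigma L^2}{\tau\nu\delta}\le\gamma .
$$
This means that $Z(x)\in F'$, and $|F'|^{1/d}\le(R_1-3\sigma L)_+=(R-2\sigma L)_+$. By Lemma \ref{contact}(ii),
$$
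0<\int_E\rho\le Q_g\big(\Theta(A)(R-2\sigma L)_+^d\big).
$$
In particular $R>2\sigma L$. Put $R_2=R-\sigma L$. From $\tau\chi A\le\sigma$ and $R<L$ we get $\Theta(A)^{1/d}(R-2\sigma L)\le R_2$. Since $\int_E\rho=Q_\rho(|E|)\ge R^dP(R)$, it follows that
$$
P_g(R_2)\ge(R/R_2)^dP(R)\ge(1+\sigma)P(R)\ge P(R)+3\sigma\delta .
$$
Therefore $N(g)\ge P_g(R_2)+\delta R/L-\sigma\delta\ge N(\rho)+2\sigma\delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{erosion}]
Since $\Omega$ is Lipschitz, there is $\alpha\in(0,1]$ such that
\begin{equation}\label{density}
|B_r(z)\cap\Omega|\ge\alpha|B_r|\qquad\text{for }z\in\Omega,\ 0<r\le1 .
\end{equation}
We first require $\gamma\le2^{-d}\alpha/4$ and $\gamma^d\le\alpha|\Omega|/8$. The constants $c,C$ below depend on $\Omega$ but not on $\gamma$. We may assume $|F'|>0$.

The function $w(z)=|B_{r/2}(z)\cap F|/|B_{r/2}|$ is $(C/r)$-Lipschitz and has integral $|F|$ over $\R^d$. On $F'$ we have $w\ge\alpha-2^d\gamma\ge3\alpha/4$, and in particular $|F|^{1/d}\ge cr$. Let $\Sigma=\{z\in\Omega:\alpha/4<w(z)<\alpha/2\}$. For $z\in\Sigma$,
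$$
|B_{r/2}(z)\cap(\Omega\setminus F)|>\frac\alpha2|B_{r/2}|>\gamma|B_r|,
$$
so $B_{r/2}(z)$ contains no point of $F'$. Only $F\setminus F'$ contributes to $w$ on $\Sigma$, and Fubini's theorem gives $\frac\alpha4|\Sigma|\le|F\setminus F'|$.

The function $\zeta=\min\{1,(4w/\alpha-1)_+\}$ equals $1$ on $F'$, and $|\{\zeta>0\}|\le4|F|/\alpha\le|\Omega|/2$. The Sobolev-Poincar\'e inequality in $W^{1,1}(\Omega)$ then yields
$$
|F'|^{1-1/d}\le C\int_\Omega|\nabla\zeta|\le\frac Cr|\Sigma|\le\frac Cr|F\setminus F'| .
$$
Write $X=|F|^{1/d}$ and $Y=|F'|^{1/d}$. If $Y\le X/2$, then $X-Y\ge X/2\ge cr$. Otherwise $d(2Y)^{d-1}(X-Y)\ge X^d-Y^d\ge crY^{d-1}$. In both cases $X-Y\ge cr$ for a suitable $c$, and it suffices to take $\gamma\le c$.
\end{proof}

\subsection{Variants: Neumann conditions and the whole space}
The equation for $u$ enters Theorems \ref{one} and \ref{spike} only through Lemmas \ref{exch} and \ref{contact}. These lemmas hold in two other settings.

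\begin{itemize}
\item[1.] {\it Neumann conditions.} Let $\Omega$ be smooth and convex, and let $-\Delta u=\rho-1/|\Omega|$ (with $\int u=0$) or $-\Delta u+u=\rho$, with $\nabla u\cdot\nn=0$. Then $-\Delta u\le\rho$, which is enough to bound $\det DS$. We minimize $h_y$ over $\overline\Omega$. Its minimum points $z$ are interior, because $\nabla h_y\cdot\nn=(x-y)\cdot\nn/\tau>0$ on $\partial\Omega$. To get \eqref{mean}, let $I(r)=\int_{B_r(z)\cap\Omega}(h_y-\min h_y)$. Two integrations by parts, in which both boundary terms have a favorable sign, give
$$
rI'(r)-d\,I(r)\le\int_{B_r(z)\cap\Omega}\nabla h_y\cdot(x-z)\le\kappa\int_{B_r(z)}\frac{r^2-|x-z|^2}2=\frac{\kappa r^2|B_r|}{d+2},
$$
and \eqref{mean} follows by integration in $r$. Theorems \ref{one} and \ref{spike} are unchanged, and so is Theorem \ref{conv} below, with its proof.
\smallskip

\item[2.] {\it The whole space.} Let $\Omega=\R^d$, let $u$ be the Newtonian potential of $\rho$, and let $g$ have finite second moment. Theorems \ref{one} and \ref{spike} hold for every bounded minimizer of finite energy. In Lemma \ref{exch} one takes $D$ and $D'$ bounded. In Lemma \ref{contact}, $h_y$ is coercive because $u$ is bounded from above. In Lemma \ref{erosion} one uses the Sobolev inequality on $\R^d$. We do not carry out the limit $\tau\to0$ in this setting.
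\end{itemize}

\section{Convergence up to the blow-up time, and global bounds}\label{sec3}

We now iterate the estimates of Section \ref{sec2}, always assuming \eqref{F}. The function $\Psi$, with $\Psi(0)=-f(0)$, is then continuous and strictly increasing on $[0,\infty)$. We first treat arbitrary values of $\chi$, and then those for which the constraint can be removed.

\medskip
\noindent{\bf Arbitrary mass.} By a {\it locally bounded solution} of \eqref{syst} on $[0,T^*)$ we mean a weakly continuous curve $(\rho_t)$ in $\pical(\Omega)$ such that, for all $T<T^*$, we have $\rho\in L^\infty((0,T)\times\Omega)$, $\Psi(\rho)\in L^2(0,T;H^1(\Omega))$, and
\begin{equation}\label{weak}
\int_\Omega\zeta(\rho_T-\rho_0)=\int_0^T\!\!\int_\Omega\big(\chi\rho\nabla u-\nabla\Psi(\rho)\big)\cdot\nabla\zeta\qquad\text{for all }\zeta\in H^1(\Omega).
\end{equation}
Let $\rho_0\in\pical(\Omega)\cap L^\infty$. For each $\tau\le(\chi\nrm{\rho_0})^{-1}$, choose any sequence $(\rho_k)$ solving \eqref{jko} with $M=1/(\chi\tau)$, and put $\rho^\tau_t=\rho_{\lceil t/\tau\rceil}$.

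\begin{theorem}\label{conv}
For every sequence $\tau\to0$ there are a subsequence, a time $T^*\in(0,\infty]$ and a locally bounded solution $\rho$ on $[0,T^*)$ with the following properties.
\begin{enumerate}
\item[(a)] For every $T<T^*$, $\rho^\tau\to\rho$ uniformly on $[0,T]$ for $W_2$, and in $L^p((0,T)\times\Omega)$ for all $p<\infty$.
\item[(b)] For every $T<T^*$,
$$
\sup_{t\le T}\nrm{\rho^\tau_t}\to\sup_{t\le T}\nrm{\rho_t}<\infty\quad\text{and}\quad\int_0^T\big|\nrm{\rho^\tau_t}-\nrm{\rho_t}\big|\,\dd t\to0 .
$$
\item[(c)] If $T^*<\infty$, the solution blows up at $T^*$: for $t=0$ and for a.e.\ $t<T^*$,
$$\nrm{\rho_t}\ge\frac1{\chi(T^*-t)}.$$
\end{enumerate}
If $\partial\Omega$ is smooth, locally bounded solutions are unique, $T^*$ is their maximal time of existence, and {\rm(a)} and {\rm(b)} hold without extracting a subsequence.
\end{theorem}

\begin{proof}
{\it Step 1: the time $T^*$.} Let $\beta^\tau(t)=\nrm{\rho^\tau_t}^{-1}\in(0,|\Omega|]$. By \eqref{inv}, the function $\beta^\tau(t)+2\chi\tau\lceil t/\tau\rceil$ is non-decreasing. By Helly's theorem, along a subsequence $\beta^\tau(t)\to\beta(t)$ for every $t\ge0$, and $\beta(t)+2\chi t$ is non-decreasing. We also have $\beta^\tau(t)\ge\beta^\tau(s)-2\chi(t-s+\tau)$ for $s\le t$. Using this with $s$ in finer and finer finite subsets of $D$, we find
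\begin{equation}\label{net}
\liminf_{\tau\to0}\ \inf_{[0,T]}\beta^\tau\ge\inf_D\beta\qquad\text{for every dense }D\subset[0,T]\text{ containing }0 .
\end{equation}
Define $T^*=\sup\{T:\inf_{[0,T]}\beta>0\}$, which is positive. By \eqref{net}, for each $T<T^*$ there is $A$ such that $\rho^\tau\le A$ on $[0,T]$ for small $\tau$. Going back to \eqref{inv}, we deduce that $\beta(t)\ge\beta(s)-\chi(t-s)$ for $s\le t<T^*$. If $T^*<\infty$, then $\liminf_{t\uparrow T^*}\beta(t)=0$, since otherwise the monotonicity of $\beta(t)+2\chi t$ would keep $\beta$ away from zero beyond $T^*$. Hence
\begin{equation}\label{rate}
\beta(s)\le\chi(T^*-s)\qquad\text{for all }s<T^*.
\end{equation}
At this stage $T^*$ is the blow-up time of the scheme. Step 3 will show that it is also that of its limit.

\smallskip
{\it Step 2: the limit equation.} Fix $T<T^*$ and $A$ as above. As $J$ is bounded on $\{\rho\le A\}$, comparing each $\rho_k$ with $\rho_{k-1}$ gives
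\begin{equation}\label{sum}
\sum_{1\le k\le\lceil T/\tau\rceil}W_2^2(\rho_k,\rho_{k-1})\le C\tau .
\end{equation}
Thus $W_2^2(\rho^\tau_t,\rho^\tau_s)\le C(|t-s|+\tau)$ on $[0,T]$. By the Ascoli-Arzel\`a theorem and a diagonal extraction, $\rho^\tau$ converges for $W_2$, locally uniformly on $[0,T^*)$, to a continuous curve $\rho$. For each $t$ the convergence is also weak-* in $L^\infty$, so
\begin{equation}\label{lsc}
\nrm{\rho_t}\le1/\beta(t).
\end{equation}

The interaction energy is concave, so $\rho_k$ remains a minimizer when this energy is replaced by its linearization $-\chi\int u_k\rho$, where $u_k$ is the potential of $\rho_k$. For small $\tau$ we have $A<M$. Then $(id+\ve\xi)_\#\rho_k$ is admissible for $\xi\in C_c^\infty(\Omega;\R^d)$ and $|\ve|$ small. Differentiating at $\ve=0$ as in \cite{JKO}, we obtain
$$
\nabla\Psi(\rho_k)=\chi\rho_k\nabla u_k+\rho_k\frac{\T_k-id}\tau\qquad\text{in }\Omega,
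$$
where $\T_k$ is the optimal map from $\rho_k$ to $\rho_{k-1}$. By \eqref{sum}, $\Psi(\rho^\tau)$ is bounded in $L^2(0,T;H^1(\Omega))$. For $\zeta\in C_c^\infty(\R^d)$, Taylor's formula applied to $\zeta(\T_k(x))-\zeta(x)$ gives
\begin{equation}\label{disc}
\int_\Omega\zeta(\rho_k-\rho_{k-1})=\tau\int_\Omega\big(\chi\rho_k\nabla u_k-\nabla\Psi(\rho_k)\big)\cdot\nabla\zeta+O\big(W_2^2(\rho_k,\rho_{k-1})\big).
\end{equation}

Strong convergence follows from an argument in the spirit of \cite{RS}. The set $\mathcal C_n=\{0\le\rho\le A:\|\nabla\Psi(\rho)\|_{L^2}\le n\}$ is relatively compact in $L^1(\Omega)$, by Rellich's theorem and the continuity of $\Psi^{-1}$. So, for each $t$, the quantity $\one_{\mathcal C_n}(\rho^\tau_t)\|\rho^\tau_t-\rho_t\|_{L^1}$ tends to $0$. The set of times $t\le T$ at which $\rho^\tau_t\notin\mathcal C_n$ has measure at most $C/n^2$. By dominated convergence,
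$$\limsup_{\tau\to0}\int_0^T\|\rho^\tau_t-\rho_t\|_{L^1}\,\dd t\le 2C/n^2\qquad\text{for all }n.$$
Together with $\rho^\tau\le A$, this proves (a). It follows that $\nabla u^\tau\to\nabla u$ in $L^2$, and that $\Psi(\rho^\tau)\to\Psi(\rho)$ weakly in $L^2(0,T;H^1(\Omega))$. Summing \eqref{disc} and using \eqref{sum}, we obtain \eqref{weak} for smooth $\zeta$, and then for $\zeta\in H^1(\Omega)$ by density.

\smallskip
{\it Step 3: the scheme creates no spurious spikes.} Extracting again, we may assume that $\rho^\tau_t\to\rho_t$ in $L^1(\Omega)$ for a.e.\ $t<T^*$. Let $t$ be such a time at which $\beta$ is continuous. We claim that \eqref{lsc} is an equality at $t$.

Take $T\in(t,T^*)$ with its bound $A$, then $\ell\in(0,T-t)$ and $\delta\in(0,A)$. Put
$$\Lambda=\max\Big\{\chi A,\frac{6A}{\delta\ell}\Big\},\qquad\nu=\min_{[\delta,A]}f'',$$
and fix $L\le c_1$, independent of $\tau$, so small that $\Lambda L^2\le c_1\nu\delta$. For small $\tau$, the number $\sigma=\Lambda\tau$ satisfies \eqref{sigma}. Let $n$ be the number of steps from $\rho^\tau_t$ to $\rho^\tau_{t+\ell}$, so that $n\tau\to\ell$. By \eqref{conc}, each of these steps multiplies $P_{\rho_k}(L)$ by at most $e^{\tau\chi A}$. Since $N(\rho^\tau_t)\le3A$, iterating Theorem \ref{spike} gives
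$$
\nrm{\rho^\tau_{t+\ell}}\le\max\big\{3A-n\tau\Lambda\delta,\ e^{n\tau\chi A}P_{\rho^\tau_t}(L)+4\delta\big\}.
$$
The first term in the maximum is negative for small $\tau$. For the second, we use $P_{\rho^\tau_t}(L)\le\nrm{\rho_t}+L^{-d}\|\rho^\tau_t-\rho_t\|_{L^1}$. In the limit $\tau\to0$,
$$
1/\beta(t+\ell)\le e^{\ell\chi A}\nrm{\rho_t}+4\delta .
$$
Letting $\delta\to0$ and $\ell\to0$ proves the claim.

Thus $\nrm{\rho^\tau_t}\to\nrm{\rho_t}=1/\beta(t)$ for a.e.\ $t<T^*$, and trivially for $t=0$. Now (c) is \eqref{rate}, and the second limit in (b) follows by dominated convergence. The first limit follows from \eqref{lsc} and from \eqref{net}, with $D$ the set of these times in $[0,T]$.

\smallskip
{\it Step 4: uniqueness on smooth domains.} We follow the $H^{-1}$ version of Yudovich's argument \cite{Yud} used in \cite{BRB}, checking the sign of the boundary term. Let $(\rho,u)$ and $(\tilde\rho,\tilde u)$ be two solutions which are bounded on $[0,T]$ and have the same initial datum. Let $\zeta$ be the zero-mean solution of $-\Delta\zeta=\rho-\tilde\rho$ with $\nabla\zeta\cdot\nn=0$, and put $Y=\int_\Omega|\nabla\zeta|^2$. Then $\nabla\zeta$ is bounded, $\int|\nabla(u-\tilde u)|^2\le Y$, and $Y$ is absolutely continuous in time. By \eqref{weak} and the monotonicity of $\Psi$,
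$$
\frac{Y'}{2\chi}\le-\int\Delta\zeta\,\nabla u\cdot\nabla\zeta+\int\tilde\rho\,\nabla(u-\tilde u)\cdot\nabla\zeta\le\int D^2u\nabla\zeta\cdot\nabla\zeta+\frac12\int\nabla u\cdot\nabla|\nabla\zeta|^2+CY .
$$
Since $\nabla u\cdot\nn\le0$ on $\partial\Omega$, we have $\int\nabla u\cdot\nabla|\nabla\zeta|^2\le\int\rho|\nabla\zeta|^2\le CY$. The Calder\'on-Zygmund estimate $\|D^2u\|_{L^p}\le Cp\nrm\rho$, valid for $p\ge2$, and H\"older's inequality then give $Y'\le CpY^{1-1/p}$, with $C$ independent of $p$. Hence $Y(t)\le(Ct)^p$. Letting $p\to\infty$ we get $Y=0$ on $[0,1/C)$, and then on $[0,T]$ by repetition.

Two limits of the scheme therefore coincide while both are defined, and by (c) they have the same $T^*$, beyond which no locally bounded solution extends. So the whole family converges.
\end{proof}

\noindent{\bf Critical and subcritical mass.} From now on $d\ge2$, and besides \eqref{F} we assume that, for some $\mu>0$,
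\begin{equation}\label{G}
f''(s)\ge\mu s^{-2/d}\qquad\text{for }s\ge1 .
\end{equation}
If $\int f(\rho)<\infty$, then $\rho\in L\log L$ when $d=2$, and $\rho\in L^{2-2/d}$ when $d\ge3$. In both cases $\rho\in H^{-1}$ and $J(\rho)$ is finite. For the other densities we set $J(\rho)=+\infty$.

\begin{theorem}\label{free}
Assume \eqref{F} and \eqref{G}.
\begin{enumerate}
\item[(a)] Suppose that $J$ is bounded from below. For every $K$ there is $\tau_0>0$ such that, if $\tau\le\tau_0$ and $g\le K$, Problem \eqref{min} has the same solutions for $M=\infty$ and for $M=1/(\chi\tau)$. In particular, for $T<T^*$ and $\tau$ small, the curves $\rho^\tau$ of Theorem \ref{conv} solve the unconstrained scheme on $[0,T]$.
\item[(b)] Suppose that $J$ is still bounded from below when $\chi$ is replaced by some $\chi'>\chi$, and let $J(\rho_0)<\infty$. Then the scheme with $M=\infty$ has a minimizer at each step. Moreover there is $K_*$, depending only on $\Omega$, $f$, $\chi$ and $J(\rho_0)$, such that for all $\tau>0$, all $k\ge1$ and every choice of minimizers,
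$$
\nrm{\rho_k}\le\max\left\{2K_*,\ \min\Big\{2\nrm{\rho_0},\frac6{\chi k\tau}\Big\}\right\}.
$$
\end{enumerate}
\end{theorem}

For $d=2$ and $f(s)=s\log s$, part (a) applies when $\chi\le8\pi$ and part (b) when $\chi<8\pi$, see \cite[Section 2]{DMS}. For $d\ge3$ and $f(s)=s^m/(m-1)$ with $m=2-2/d$, the same holds with the critical value found in \cite{BCL} in place of $8\pi$, because the Green function of $\Omega$ lies below the Newtonian kernel. For $m>2-2/d$ both parts apply for all $\chi$. In all the remaining cases with linear or porous medium diffusion, concentration at an interior point shows that the unconstrained problem has infimum $-\infty$.

For the equation, it is well known that equi-integrability prevents blow-up with such diffusions \cite{JL,CC}. The next lemma is a counterpart for one step.

\begin{lemma}\label{ball}
Assume \eqref{F} and \eqref{G}. Every solution $\rho$ of \eqref{min}, with $M\le\infty$, is bounded. For each $\eta\in(0,1]$ there is $\theta_\eta>0$, depending only on $\eta$, $\Omega$, $\mu$ and $\chi$, such that if $A:=\nrm\rho\ge\max\{2,\eta/(\chi\tau)\}$, then $\rho$ has mass at least $\theta_\eta$ in some ball of radius $A^{-1/d}$.
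\end{lemma}

\begin{proof}
Fixing a suitable $x'$ in Lemma \ref{exch}, we get $f'(\rho)\le C+\chi u$ a.e.\ on $\{\rho>\rho(x')\}$. If $d=2$, then $u$ is bounded because $\rho\in L\log L$, and $\rho$ is bounded because $f'(s)\to\infty$ as $s\to\infty$. If $d\ge3$, \eqref{G} gives $0\le-\Delta u=\rho\le C(1+u)^{d/(d-2)}$, with $u\in H^1_0(\Omega)$. The exponent is below $(d+2)/(d-2)$, so the standard bootstrap shows that $u$, and hence $\rho$, is bounded.

We now apply Lemma \ref{contact}(iii) at a point $x$ with $\rho(x)>3A/4$. Take $a=3A/4$, $b=A/2$ and $r=\ve A^{-1/d}$, with $\ve\le1$. We have $f'(a)-f'(b)\ge\mu A^{1-2/d}/4$ and $\max\{\tau^{-1},\chi A\}\le\chi A/\eta$. So $\{\rho\le A/2\}$ fills at most a fraction $2\chi\ve^2/(\eta\mu)$ of $B_r(Z(x))$. Choose $\ve$ so that this fraction is at most $\alpha/2$, with $\alpha$ as in \eqref{density}. The mass of this ball is then at least $\frac A2\cdot\frac\alpha2|B_r|=\alpha\ve^d|B_1|/4=:\theta_\eta$.
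\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Every density $\rho$ of finite energy is the limit, for $W_2$ and in energy, of the bounded densities $\min\{\rho,n\}+\ve_n\one_D$. Here $D$ is a set of positive measure on which $\rho$ is bounded, and $\ve_n$ restores the mass. The minimal value in \eqref{min} therefore tends, as $M\to\infty$, to the infimum for $M=\infty$. Consequently, if the solutions for all large finite $M$ share a common $L^\infty$ bound, they also solve the problem with $M=\infty$.

\smallskip
(a) Let $\tau$ be so small that $1/(\chi\tau)\ge\max\{2,K\}$, and let $\rho$ be a solution for some $M\in[1/(\chi\tau),\infty]$. Comparison with $g$ gives $W_2^2(\rho,g)\le2\tau(J(g)-\inf J)\le C_K\tau$. Suppose that $\nrm\rho\ge1/(\chi\tau)$. By Lemma \ref{ball}, $\rho$ has mass at least $\theta_1$ in a ball of radius $(\chi\tau)^{1/d}$. Define $r_K$ by $K|B_{r_K}|=\theta_1/2$. The concentric ball of radius $r_K$ has $g$-mass at most $\theta_1/2$, so
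$$
W_2^2(\rho,g)\ge\frac{\theta_1}2\big(r_K-(\chi\tau)^{1/d}\big)_+^2 .
$$
This is impossible if $\tau$ is small in terms of $K$. Hence all the solutions, for all these values of $M$, satisfy $\nrm\rho<1/(\chi\tau)$. With the observation above, this proves (a).

\smallskip
(b) The assumption gives $J(\rho)\ge(1-\chi/\chi')\int f(\rho)-C$, and $f$ is superlinear. So the set $\mathcal K=\{J\le J(\rho_0)+1\}$ is equi-integrable:
$$\omega(v):=\sup_{\rho\in\mathcal K}Q_\rho(v)\to0\qquad\text{as }v\to0.$$
Put $\eta=c_1/4$ and $\ve=(c_1\mu/(160\chi))^{d/2}$. Choose $K_*\ge\max\{10,\ve c_1^{-d}\}$ so large that
$$
\omega(|B_1|/K_*)<\theta_\eta\qquad\text{and}\qquad\omega(\ve/K_*)\le\ve/10 .
$$
Finally let $K_0=\eta/(\chi\tau)$. If $J(g)\le J(\rho_0)$, the solutions of \eqref{min} with $M$ large or infinite belong to $\mathcal K$. By Lemma \ref{ball} they are bounded by $\max\{K_*,K_0\}$. Hence the unconstrained scheme is well defined, and
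$$\nrm{\rho_k}\le\max\{K_*,K_0\}\qquad\text{for all }k\ge1.$$
If $K_0<K_*$ we are done, so we assume $K_0\ge K_*$.

We claim that, if $K_*\le K\le K_0$ and $\nrm{\rho_k}\le K$ for some $k\ge0$, then
\begin{equation}\label{halve}
\nrm{\rho_{k+n}}\le2K\ \text{ for all }n\ge0,\qquad\nrm{\rho_{k+n}}\le\frac K2\ \text{ if }n\tau\ge\frac2{\chi K}.
\end{equation}
We use Theorem \ref{spike} with
$$A=4K,\qquad\delta=K/10,\qquad L=(\ve/K)^{1/d},\qquad\sigma=4\tau\chi K.$$
Then $L\le c_1$, $\sigma\le c_1$ and $\nu\ge\mu K^{-2/d}/4$, so \eqref{sigma} holds by the choice of $\ve$. Also $P_\rho(L)\le\omega(\ve/K)K/\ve\le\delta$ on $\mathcal K$. Suppose that $N(\rho_j)\le12\delta$, which is true for $j=k$. Since $\tau\chi\nrm{\rho_{j+1}}\le\eta\le1$, \eqref{inv} gives $\nrm{\rho_{j+1}}\le12e\delta\le A$. Thus
$$N(\rho_{j+1})\le\max\{N(\rho_j)-\sigma\delta,5\delta\}.$$
By induction, $N(\rho_{k+n})\le\delta\max\{12-n\sigma,5\}$, which implies \eqref{halve}.

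Taking $k=0$ and $K=\max\{K_*,\nrm{\rho_0}\}$, we get $\nrm{\rho_n}\le2K$ for all $n\ge1$ if $K\le K_0$. If $K>K_0$, this bound is already known. For the other bound, set
$$K_i=2^{-i}K_0,\qquad t_0=\tau,\qquad t_{i+1}=t_i+\tau\lceil2/(\chi K_i\tau)\rceil.$$
Since $\tau\le1/(\chi K_i)$, induction gives $t_i\le3/(\chi K_i)$. Given $k\ge1$, let $i$ be the first index such that $K_i<K_*$ or $k\tau<t_{i+1}$. Applying \eqref{halve} $i$ times, starting from $\rho_1$, we obtain
$$\nrm{\rho_k}\le K_i\le\max\Big\{K_*,\frac6{\chi k\tau}\Big\}.$$
The two bounds together give the statement.
\end{proof}

\begin{remark}
In case (b) the rate $1/(k\tau)$ is not claimed to be optimal; for power diffusions on $\R^d$, better rates for the limit solution are proved in \cite{LM}. At the critical mass, Theorems \ref{conv} and \ref{free}(a) show that the unmodified scheme exists, is bounded and converges for as long as the solution is bounded. Whether $T^*=\infty$ on a given Lipschitz domain is then a question about the equation alone, which we do not address here.
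\end{remark}

\end{document}
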